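# Global well-posedness of Ericksen–Leslie Poiseuille flow in the energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional Poiseuille flow for the full Ericksen–Leslie model with general Leslie coefficients. Chen, Liu and Sofiani proved that a global weak solution exists if the initial velocity lies in $H^1$ and the initial shear stress lies in $H^1\cap L^1$. We remove both assumptions and prove well-posedness. Every finite-energy datum generates exactly one global conservative solution. This solution depends continuously on the datum, satisfies an exact energy identity, and has $H^1$ shear stress at every positive time.

## 1. Introduction

### The problem and earlier results

Consider, for $t>0$ and $x\in\mathbb R$,
$$
u_t=(g(\theta)u_x+h(\theta)\theta_t)_x,\qquad
\theta_{tt}+\gamma\theta_t=c(\theta)(c(\theta)\theta_x)_x-h(\theta)u_x. \tag{1.1}
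$$
We assume that $c,g,h$ are smooth and bounded with all their derivatives, and that
$$
0<c_-\le c\le c_+,\qquad \inf g>0,\qquad \inf b>0,\quad\text{where } b:=\gamma-h^2/g .
$$
The physical coefficients satisfy these assumptions under the usual Leslie and Parodi relations [7]. Smooth solutions can form cusps in finite time [5, 8].

Write $(u_0,\theta_0,\vartheta_0)$ for the initial value of $(u,\theta,\theta_t)$. Put $J=u_x+(h/g)\theta_t$, with initial value $J_0$. The known large-data results are as follows.

* Chen, Huang and Liu [5] proved global existence for $g=h=1$, $\gamma=2$. Their data lie in $H^1\times H^1\times L^2$, with $J_0$ bounded and Hölder continuous. They discovered that $J$ is more regular than its two summands. Chen, Hu and Zhang [4] treated the same coefficients on an interval.
* Chen, Liu and Sofiani [7] proved global existence for general coefficients. Their data lie in $H^1\times H^1\times L^2$, with $J_0\in H^1\cap L^1$. They obtain an energy inequality and $J\in C^\alpha$ for $\alpha<1/4$.
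* For the uncoupled equation $\theta_{tt}=c(c\theta_x)_x$, conservative solutions exist [3, 11], are unique [2], and are stable [1].

The paper [6] treats a different, axisymmetric problem with constant wave speed.

The existence proofs in [4, 5, 7] use Schauder's theorem. To my knowledge, neither uniqueness nor continuous dependence past singularities was known for (1.1), even for $g=h=1$. The obstacle is that the forcing in the wave equation is nonlocal and only Hölder continuous, and in characteristic coordinates it is evaluated at an unknown point.

### Conservative solutions

Set $a=1/g$, $k=h/g$ and $\kappa=c'/(4c)$. Coefficients are always evaluated at the director angle. Let
$$
\sigma=gu_x+h\theta_t=gJ,\qquad R=\theta_t+c\theta_x,\qquad S=\theta_t-c\theta_x .
$$
Then (1.1) consists of $u_t=\sigma_x$ and
$$
\theta_{tt}-(c^2\theta_x)_x=F:=-\kappa(R-S)^2-b\theta_t-k\sigma . \tag{1.2}
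$$
Equivalently, $R_t-(cR)_x=S_t+(cS)_x=F$. For smooth solutions, $\mu=R^2dx$ and $\nu=S^2dx$ satisfy
$$
\begin{aligned}
\partial_t\mu-\partial_x(c\mu)+b\mu&=G:=2\kappa RS(R-S)-bRS-2k\sigma R,\\
\partial_t\nu+\partial_x(c\nu)+b\nu&=\bar G:=2\kappa RS(S-R)-bRS-2k\sigma S .
\end{aligned}\tag{1.3}
$$

A *state* is a tuple $(u_0,\theta_0,\vartheta_0,\mu_0,\nu_0)$ of the following kind. The function $\theta_0$ is continuous, and $u_0,\theta_0',\vartheta_0\in L^2(\mathbb R)$. The measures $\mu_0,\nu_0$ are finite and nonnegative, with absolutely continuous parts $R_0^2dx$ and $S_0^2dx$. The energy of a state is
$$
E=\tfrac12\|u_0\|_{L^2}^2+\tfrac14(\mu_0+\nu_0)(\mathbb R).
$$
A state is *regular* if its measures have no singular part. Regular states are exactly the finite-energy data, and for them $E=\frac12\int(u_0^2+\vartheta_0^2+c^2\theta_0'^2)\,dx$.

Let $Q_T=(0,T)\times\mathbb R$. For a planar set $\mathcal O$, write $\|\cdot\|_{\mathcal O}$ for the norm of $L^2(\mathcal O)$. The next definition is the damped and forced version of the one in [2].

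**Definition.** Given $\sigma\in L^2(Q_T)$, a *conservative wave with forcing $\sigma$* on $[0,T]$ is a triple $(\theta,\mu,\nu)$ with these properties.

1. $\theta$ is continuous on $\overline{Q_T}$, the maps $\theta_t,\theta_x:[0,T]\to L^2$ are weakly continuous, and (1.2) holds in distributions.
2. $\mu^t,\nu^t$ are nonnegative measures of bounded mass, weakly-$*$ continuous in $t$. For every $t$ their Lebesgue decompositions are $\mu^t=R^2dx+\mu_s^t$ and $\nu^t=S^2dx+\nu_s^t$.
3. For a.e. $t$, the measures $\mu^t_s,\nu^t_s$ are concentrated on $\{c'(\theta(t,\cdot))=0\}$.
4. $G,\bar G\in L^1_{\rm loc}(Q_T)$, and (1.3) holds in distributions.

A *conservative solution* of (1.1) consists of $u\in C([0,T];L^2)\cap L^2(0,T;H^1)$ and a conservative wave with forcing $\sigma=gu_x+h\theta_t$, such that $u_t=\sigma_x$. A wave or solution is *global* if these conditions hold for every $T$.

### The result

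**Theorem.**

**(a) Existence and uniqueness.** Every state is the initial value of a global conservative solution. Any conservative solution on an interval $[0,T]$ with the same initial state coincides with it there.

**(b) Energy identity.** For every $t\ge0$,
$$
E(t)+\iint_{Q_t}(gJ^2+b\theta_t^2)+\frac14\int_0^t\!\!\int b\,d(\mu_s^\tau+\nu_s^\tau)\,d\tau=E(0).
$$

**(c) Regularity.** The angle $\theta$ is Hölder continuous with exponent $1/2$, and
$$
[\sigma]_T:=\|\sigma\|_{Q_T}+\|(t\sigma)_t\|_{Q_T}+\operatorname*{ess\,sup}_{0<t<T}\|t\sigma_x(t)\|_{L^2}\le C(T,E(0)).
$$
If $J_0\in H^1$, then $u\in L^\infty(0,T;H^1)$ and $\sigma,J\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$. In that case $J$ is Hölder continuous on $\overline{Q_T}$, with exponent $1/2$ in $x$ and $1/4$ in $t$.

**(d) Continuous dependence.** Consider regular states with $(u_0^n,(\theta_0^n)',\vartheta_0^n)\to(u_0,\theta_0',\vartheta_0)$ in $L^2$ and $\theta_0^n(0)\to\theta_0(0)$. Then $\theta^n\to\theta$ locally uniformly, and $\sigma^n\to\sigma$ in every $L^2(Q_T)$. For every $t$:

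* $u^n(t)\to u(t)$ in $L^2$;
* the energy measures converge against bounded continuous functions;
* $(\theta^n_t,\theta^n_x)(t)\to(\theta_t,\theta_x)(t)$ weakly in $L^2$, and strongly if the limit state at time $t$ is regular.

The theorem therefore reduces the hypotheses of [7] to finite energy and adds uniqueness and stability. It also replaces the energy inequality by an identity and reaches the Hölder endpoint excluded in [7]. As in [2], uniqueness is asserted among conservative solutions, not among all weak solutions.

The proof uses the stress cancellation of [5], the characteristic coordinates of [3, 11], and the energy coordinate and weighted distance of [2]. The main new step is Proposition 9, an $L^2$ contraction estimate for the stress. There we replace Lipschitz continuity of $\sigma$ by a maximal-function inequality, an idea used for ODEs in [9].

### Conventions

A subscript $\varepsilon$ denotes convolution in $x$ with an even, nonnegative mollifier $\rho_\varepsilon$ supported in $[-\varepsilon,\varepsilon]$. We put $H_\varepsilon(x)=\int_{-\infty}^x\rho_\varepsilon$. The symbol $\#$ denotes push-forward.

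We often use the following standard facts.

**(M)** Let $y:\mathbb R\to\mathbb R$ be nondecreasing, locally Lipschitz and onto, and let $p=y'$. Then $y_\#(p\,dX)=dx$. The absolutely continuous part of $y_\#(q\,dX)$ has density $q/p$ at $y(X)$, and its singular part is $y_\#(q1_{\{p=0\}}dX)$. If $f$ is locally absolutely continuous, so is $f\circ y$, and $(f\circ y)'=f'(y)p$. Such products are read as zero where $p=0$.

## 2. Estimates in physical variables

In this section $(\theta,\mu,\nu)$ is a conservative wave on $[0,T]$ with forcing $\sigma\in L^2(Q_T)$, and $u_0\in L^2$ is given. Constants depend only on the coefficients and on upper bounds for $T$, the initial energy and $\sqrt T\|\sigma\|_{Q_T}$.

**Lemma 1.** Let $m(t)=(\mu^t+\nu^t)(\mathbb R)$. Uniformly in $\varepsilon$,
$$
\sup_t m+\|RS\|_{Q_T}+\|(G,\bar G)\|_{L^1(Q_T)}+\int_0^T\!\Big(\int (S^2)_\varepsilon\,d\mu^t+\int (R^2)_\varepsilon\,d\nu^t\Big)dt\le C .
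$$
Moreover $\|(G,\bar G)\|_{L^2_tL^1_x}\le C(1+\|\sigma\|_{Q_T})$, and the $C^{1/2}$ seminorm of $\theta$ is at most $C$.

*Proof.* When the equations (1.3) are added, the cubic terms cancel. This gives
$$
m(t)+4\iint_{Q_t}b\theta_t^2+\int_0^t\!\!\int b\,d(\mu_s^\tau+\nu^\tau_s)\,d\tau=m(0)-4\iint_{Q_t}k\sigma\theta_t . \tag{2.1}
$$
Hence $m\le C$. The Hölder bound follows from the $L^\infty_tL^2_x$ bounds on $\theta_t,\theta_x$ and from $\|f\|_\infty^2\le\|f\|_{L^2}\|f'\|_{L^2}$.

Take $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $|\chi'|\le1$. By Cauchy–Schwarz,
$$
\|\chi(G,\bar G)(t)\|_{L^1}\le C\big(1+\|\chi RS(t)\|_{L^2}+\|\sigma(t)\|_{L^2}\big). \tag{2.2}
$$
Use (1.3) to differentiate the bounded interaction functional
$$
\iint\chi(x)\chi(x')H_\varepsilon(x-x')\,d\mu^t(x)\,d\nu^t(x').
$$
Differentiating $H_\varepsilon$ produces $-(c(x)+c(x'))\rho_\varepsilon(x-x')$. So, for each compact interval $I\subset(0,T)$,
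$$
2c_-\int_I\!\int\chi\,(\chi S^2)_\varepsilon\,d\mu^t\,dt\le C\big(1+\|\chi(G,\bar G)\|_{L^1(I\times\mathbb R)}\big)<\infty. \tag{2.3}
$$
By Fatou's lemma, $N=\|\chi RS\|_{I\times\mathbb R}$ is finite, and by (2.2) it satisfies $N^2\le C(1+N)$. Let $\chi\uparrow1$ and $I\uparrow(0,T)$. The remaining bounds follow from (2.2), (2.3) and symmetry. ∎

We also record a commutator bound. For $f\in L^\infty_tL^2_x$, Cauchy–Schwarz gives
$$
|(cf)_\varepsilon-cf_\varepsilon|(t,x)\le C\|\theta_x(t)\|_{L^2(x-\varepsilon,x+\varepsilon)}\|f(t)\|_{L^2}. \tag{2.4}
$$
The right side is bounded and tends to zero pointwise. In particular, $(\partial_t-c\partial_x)\theta_\varepsilon-S_\varepsilon\to0$ boundedly.

Let $\mathcal W_T=H^1(0,T;L^2)\cap L^2(0,T;H^2)$. We include $\sup_t\|v(t)\|_{H^1}$ in its norm.

**Lemma 2.** Let $\omega\in L^\infty_tL^2_x$, $f\in L^2(Q_T)$ and $v_0\in H^1$. The problem
$$
av_t-v_{xx}+\omega v=f,\qquad v(0)=v_0
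$$
has a solution with $\|v\|_{\mathcal W_T}\le C(\|v_0\|_{H^1}+\|f\|_{Q_T})$. Here $C$ also depends on the norm of $\omega$.

Furthermore, if $v\in L^2(Q_T)$ and $\iint v(a\phi_t+\phi_{xx})=0$ for all $\phi\in C_c^\infty([0,T)\times\mathbb R)$, then $v=0$.

*Proof.* Multiply the equation by $(v-v_{xx})/a$ and use $\|\omega v\|_{L^2}\le\|\omega\|_{L^2}\|v\|_{H^1}$. This gives
$$
\tfrac{d}{dt}\|v\|_{H^1}^2+C^{-1}\|v_{xx}\|_{L^2}^2\le C\big(\|v\|_{H^1}^2+\|f\|_{L^2}^2\big).
$$
Gronwall's lemma and the equation give the a priori bound. It uses only upper and lower bounds for $a$, so existence follows by the method of continuity from the heat equation.

For the last assertion, reverse time and solve $a\phi_t+\phi_{xx}=v$, $\phi(T)=0$, in $\mathcal W_T$. This $\phi$ is an admissible test function by density. ∎

By standard linear theory there is a unique $u\in C([0,T];L^2)\cap L^2(0,T;H^1)$ with $u_t=(gu_x+h\theta_t)_x$ and $u(0)=u_0$. We call
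$$
\Sigma=gu_x+h\theta_t
$$
the *induced stress*. The wave and $u$ form a conservative solution exactly when $\Sigma=\sigma$.

**Lemma 3.** We have $[\Sigma]_T\le C$. If $J_0=u_0'+k\vartheta_0\in H^1$, then $\Sigma\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$.

*Proof.* The energy estimate for $u$ gives $\|\Sigma\|_{Q_T}\le C$. The function $a\Sigma=u_x+k\theta_t$ is weakly continuous in $H^{-1}$, with initial value $J_0$.

We may test (1.2) with $k(\theta)\phi$, since this function is continuous and belongs to $H^1$. Property 3 gives $\kappa(R^2+S^2)dx=\kappa(\mu^t+\nu^t)$ for a.e. $t$. We obtain
$$
(a\Sigma)_t-\Sigma_{xx}=(k\theta_t)_t=(kc^2\theta_x)_x-k\kappa(\mu+\nu)+F_0, \tag{2.5}
$$
where
$$
F_0=(k'+2k\kappa)RS-kb\theta_t-k^2\sigma .
$$

Define the corrector
$$
\Pi=(1-\partial_x^2)^{-1}\big[(kc^2\theta_x)_x-k\kappa(\mu+\nu)\big].
$$
Finite measures embed in $H^{-1}(\mathbb R)$, so $\sup_t\|\Pi\|_{H^1}\le C$. We claim that
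$$
\|\Pi_t\|_{Q_T}\le C(1+\|\sigma\|_{Q_T}). \tag{2.6}
$$
First, $\partial_t(kc^2\theta_x)_x=(kc^2\theta_t)_{xx}$ is bounded in $H^{-2}$. Next, with $f=k\kappa$, equation (1.3) gives
$$
\partial_t(f(\theta_\varepsilon)\mu)=\partial_x(cf(\theta_\varepsilon)\mu)+f(\theta_\varepsilon)(G-b\mu)+f'(\theta_\varepsilon)\big((\partial_t-c\partial_x)\theta_\varepsilon\big)\mu .
$$
We have $(\int|S_\varepsilon|\,d\mu^t)^2\le m(t)\int(S^2)_\varepsilon\,d\mu^t$. By Lemma 1 and (2.4), the right side therefore has norm at most $C(1+\|\sigma\|_{Q_T})$ in $L^2(0,T;H^{-2})$. Let $\varepsilon\to0$, and treat $\nu$ in the same way. This proves (2.6).

The function $w=\Sigma-\Pi\in L^2(Q_T)$ satisfies
$$
(aw)_t-w_{xx}=F_1:=F_0+\Pi-(a\Pi)_t,\qquad \|F_1\|_{Q_T}\le C(1+\|\sigma\|_{Q_T}).
$$
So $v=tw$ is a distributional solution of $(av)_t-v_{xx}=tF_1+aw$ with zero initial value. The right side has $L^2$ norm at most $C$. Both parts of Lemma 2, with $\omega=a'\theta_t$, give $\|tw\|_{\mathcal W_T}\le C$. Together with (2.6), this proves $[\Sigma]_T\le C$.

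If $J_0\in H^1$, apply Lemma 2 to $w$ itself, with initial value $g(\theta_0)J_0-\Pi(0)\in H^1$. ∎

Call a forcing $\sigma$ *admissible* if it is continuous on $(0,\infty)\times\mathbb R$ and
$$
M_T(\sigma):=\|\sigma\|_{Q_T}+\sup_{Q_T}t^{3/4}|\sigma|<\infty\quad\text{for all }T.
$$
Suppose $[\sigma]_T<\infty$. Then $v=t\sigma$ lies in $H^1_tL^2_x\cap L^\infty_tH^1_x$, and $v(0)=0$ because $v/t\in L^2$. By interpolation, $v$ is Hölder continuous with exponent $1/2$ in $x$ and $1/4$ in $t$, and
$$
|\sigma(t,x)|\le[\sigma]_T\,t^{-3/4}\quad\text{on }Q_T. \tag{2.7}
$$
In particular, the stress of every global conservative solution is admissible.

## 3. The characteristic system

Fix a state, with $m_0=(\mu_0+\nu_0)(\mathbb R)$, and an admissible forcing $\sigma$. Let
$$
\Omega=\{X+Y\ge0\},\qquad \Omega_L=\{0\le X+Y\le L\}.
$$
A *triangle* is a set $\Omega\cap\{X\le X_*,\ Y\le Y_*\}$.

The unknowns are $z=(t,x)$, $\Theta$, $A$, $B$, $\bar A$, $\bar B$. Put $j=A\bar A$ and $W=A\bar B+\bar AB$. With coefficients evaluated at $\Theta$, the system is
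$$
t_X=c^{-1/2}A^2,\qquad x_X=c^{1/2}A^2,\qquad \Theta_X=c^{-1/2}AB, \tag{3.1}
$$
$$
t_Y=c^{-1/2}\bar A^2,\qquad x_Y=-c^{1/2}\bar A^2,\qquad \Theta_Y=c^{-1/2}\bar A\bar B, \tag{3.2}
$$
$$
\begin{aligned}
A_Y&=-c^{-1/2}\kappa\bar A^2B,& B_Y&=-c^{-1/2}\big(\kappa\bar B^2A+\tfrac b2\bar AW+k\sigma(z)j\bar A\big),\\
\bar A_X&=-c^{-1/2}\kappa A^2\bar B,& \bar B_X&=-c^{-1/2}\big(\kappa B^2\bar A+\tfrac b2AW+k\sigma(z)jA\big).
\end{aligned}\tag{3.3}
$$
For smooth waves, $X$ labels backward characteristics, $Y$ labels forward characteristics, $R=B/A$ and $S=\bar B/\bar A$. We write
$$
(p,r,e)=2c^{1/2}(A^2,AB,B^2),\qquad(\bar p,\bar r,\bar e)=2c^{1/2}(\bar A^2,\bar A\bar B,\bar B^2). \tag{3.4}
$$

**Initial values.** Let $\lambda=dx+\mu_0+\nu_0$. Let $x_0(\xi)$ be the generalized inverse of $x\mapsto x+(\mu_0+\nu_0)((-\infty,x))$. It is nondecreasing and $1$-Lipschitz, and $(x_0)_\#d\xi=\lambda$. At the point $(\xi,-\xi)$ we prescribe $z=(0,x_0)$, $\Theta=\theta_0(x_0)$ and
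$$
p=\bar p=x_0',\quad r=R_0(x_0)x_0',\quad \bar r=S_0(x_0)x_0',\quad e=\frac{d\mu_0}{d\lambda}(x_0),\quad\bar e=\frac{d\nu_0}{d\lambda}(x_0).
$$
These values satisfy $p+e+\bar e=1$, $pe=r^2$ and $\bar p\bar e=\bar r^2$. Through (3.4) they determine bounded initial values $A=\bar A\ge0$, $B$ and $\bar B$. Where $A=0$ we take $B,\bar B\ge0$.

A *characteristic solution* is an a.e. solution of (3.1)–(3.3) with these initial values and the following regularity:

* $z$ and $\Theta$ are locally Lipschitz;
* $A,B,\bar A,\bar B$ are locally bounded;
* $A,B$ are locally absolutely continuous in $Y$ for a.e. $X$, and $\bar A,\bar B$ are so in $X$ for a.e. $Y$.

On $\{t=0\}$ we have $j=0$ a.e., and we set $\sigma(z)j=0$ there.

Since $A_Y=0$ a.e. on $\{A=0\}$, and likewise for $\bar A$, the equations for $A$ and $\bar A$ imply
$$
\kappa A\bar B=\kappa\bar AB=0\quad\text{a.e. on }\{j=0\}. \tag{3.5}
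$$
Direct differentiation gives the following identities and their mirror images:
$$
\begin{aligned}
p_Y&=4\kappa j(A\bar B-\bar AB),\\
r_Y&=-2\kappa(\bar AB-A\bar B)^2-bjW-2k\sigma j^2,\\
e_Y+be\,t_Y&=4\kappa B\bar B(\bar AB-A\bar B)-2bjB\bar B-4k\sigma j\bar AB .
\end{aligned}\tag{3.6}
$$
In particular,
$$
e_Y+\bar e_X=-2bW^2-4k\sigma jW\le C\sigma^2j^2. \tag{3.7}
$$

**Lemma 4.** Let $\ell=x_0(X)-x_0(-Y)$. A characteristic solution on $\Omega_L$ satisfies
$$
2c_-t\le\ell\le2c_+t,\qquad \ell\le X+Y\le\ell+m_0,\qquad |x-x_0(X)|\le c_+t. \tag{3.8}
$$
The fibres of $z$ are convex, and $\Theta$ is constant on each fibre. The measure $z_\#(2j^2\,dXdY)$ is Lebesgue measure on the image of $z$. Finally,
$$
\|(A,B,\bar A,\bar B)\|_{L^\infty(\Omega_L)}+\|(B,\bar B,\sigma(z)j)\|_{\Omega_L}+\|(e_Y,\bar e_X)\|_{L^1(\Omega_L)}\le C, \tag{3.9}
$$
where $C$ depends only on bounds for $L$, $m_0$ and $M_{L/(2c_-)}(\sigma)$.

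*Proof.* Integrate $x_X=ct_X$ and $x_Y=-ct_Y$ from the initial line. Together with the definition of $x_0$, this gives (3.8).

Let $v=(v_1,v_2)$ be a direction. If $v_1v_2\ge0$, then $\partial_vt$ has a fixed sign, and locally $|\partial_vx|+|\partial_v\Theta|^2\le C|\partial_vt|$. If $v_1v_2\le0$, the same holds with $t$ and $x$ exchanged. The integrated inequalities hold on almost every segment parallel to $v$, and hence on every such segment by continuity. So if $z$ takes the same value at the two ends of a segment, both $z$ and $\Theta$ are constant on it.

The Jacobian of $z$ has absolute value $2j^2$. By the area formula almost every fibre is countable. Being convex, it then has at most one point. This proves the push-forward formula and bounds $\|\sigma(z)j\|_{\Omega_L}$.

Integrating (3.7) over a triangle bounds $\int B^2dX$ and $\int\bar B^2dY$ on its sides. Integrating over the intersection of $\Omega_s$ with large triangles bounds $\int(B^2+\bar B^2)$ on the line $X+Y=s$. Next,
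$$
|A_Y|+|B_Y|\le C\big(\bar B^2+(1+t^{-3/4})t_Y\big)(|A|+|B|).
$$
The coefficient has bounded integral in $Y$, so Gronwall's lemma bounds $A$ and $B$. The barred variables are treated symmetrically. The $L^1$ bounds follow from (3.6). ∎

**Lemma 5.** Consider a sequence of characteristic solutions on $\Omega$, with $m_0^n$ bounded and $M_T(\sigma^n)$ bounded for each $T$. Assume that $\sigma^n\to\sigma$ locally uniformly in $\{t>0\}$. Assume that the initial values converge to those of a state, locally uniformly for $(x,\Theta)$ and a.e. for the other unknowns.

Then a subsequence converges to a characteristic solution with forcing $\sigma$. The convergence of $(z,\Theta)$ is locally uniform. So is that of $(A,B)(X,\cdot)$ for a.e. $X$, and that of $(\bar A,\bar B)(\cdot,Y)$ for a.e. $Y$.

*Proof.* By (3.9) and Arzelà–Ascoli, we may assume that $(z^n,\Theta^n)$ converges locally uniformly. Put
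$$
\Lambda^n(X,Y)=\int_{-X}^Yk(\Theta^n)\sigma^n(z^n)\,t^n_Y\,dY',
$$
and define $\bar\Lambda^n$ symmetrically. These functions are locally uniformly bounded. They converge pointwise to the corresponding expressions for the limit. Indeed, $t^n_Y$ converges weakly-$*$ on each vertical segment, and the part of the integral where $t^n<\varepsilon$ is $O(\varepsilon^{1/4})$.

Change the unknowns to $(A,\,B+\Lambda A,\,\bar A,\,\bar B+\bar\Lambda\bar A)$. This removes $\sigma$ from (3.3). The new right sides are polynomials in the new unknowns, with locally bounded, pointwise convergent coefficients.

Fix a triangle. Apply Gronwall's lemma in $s$ to the $L^1$ norms of differences on the segments $X+Y=s$. It shows that the new unknowns are Cauchy in $L^1$ of the triangle. By the equations, the first pair is then Cauchy in $L^1_XL^\infty_Y$ and the second in $L^1_YL^\infty_X$. Take a further subsequence, pass to the limit, and undo the substitution. ∎

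**Lemma 6.** A characteristic solution on $\Omega$ exists for every state and every admissible forcing.

*Proof.* Cutting off and mollifying $\sigma$, and using Lemma 5, we may assume $\sigma\in C_c^\infty$. Picard iteration in $L^\infty$ then solves (3.2)–(3.3) on a strip. The width of the strip depends only on $\sigma$ and on a bound for the initial values of $A,B,\bar A,\bar B$.

To verify (3.1), we use the following observation. Suppose that $f_Y=\beta$ and $\alpha_Y=\beta_X$, and that $\frac d{d\xi}f(\xi,-\xi)=\alpha-\beta$ on the initial line. Integration over triangles then gives $f_X=\alpha$.

Let $\Gamma'=c^{1/2}$. Apply the observation first to $f=\Gamma(\Theta)$, using
$$
(AB)_Y=(\bar A\bar B)_X=-c^{-1/2}\big(\kappa A^2\bar B^2+\kappa\bar A^2B^2+\tfrac b2jW+k\sigma j^2\big).
$$
Then apply it to $t$ and to $x$, using
$$
(c^{-1/2}A^2)_Y=(c^{-1/2}\bar A^2)_X=-2\kappa c^{-1}jW,\qquad p_Y=-\bar p_X .
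$$
In each case the condition on the initial line holds by the choice of data.

We thus have a characteristic solution on a strip. The bound (3.9) allows us to continue it to all of $\Omega$. ∎

## 4. Equivalence of the two descriptions

**Proposition 7.** Each characteristic solution on $\Omega$ determines a global conservative wave, with forcing $\sigma$ and the given initial values, through
$$
\theta\circ z=\Theta,\qquad \mu^t\,dt=z_\#(e\,t_Y\,dXdY),\qquad\nu^t\,dt=z_\#(\bar e\,t_X\,dXdY). \tag{4.1}
$$
Moreover, $R\circ z=B/A$ and $S\circ z=\bar B/\bar A$ a.e. on $\{j\neq0\}$.

*Proof.* By (3.2) and (3.8), the formula $y(t(X,Y),X)=x(X,Y)$ defines a continuous function $y(\tau,X)$ for all $\tau\ge0$. It is $c_+$-Lipschitz in $\tau$, and $y(0,X)=x_0(X)$. Hence $z$ is a proper map onto $[0,\infty)\times\mathbb R$. By Lemma 4, $\theta$ is well defined and continuous.

Define $R$ and $S$ a.e. by the stated formulas. Write $\{f_1,f_2\}=(f_1)_X(f_2)_Y-(f_1)_Y(f_2)_X$. For locally Lipschitz functions, with $f_2$ compactly supported in the interior of $\Omega$,
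$$
\iint f_1\{f_2,f_3\}=-\iint f_2\{f_1,f_3\}. \tag{4.2}
$$
Take $f_1=\Theta$, $f_2=\varphi(z)$ with $\varphi$ a test function, and $f_3=t$ or $x$. We have
$$
\{x,t\}=2j^2,\qquad\{\Theta,t\}=c^{-1}j(\bar AB-A\bar B),\qquad\{\Theta,x\}=-jW .
$$
It follows that $\theta_x=(R-S)/(2c)$ and $\theta_t=(R+S)/2$ in distributions.

By (3.5) and (3.6),
$$
r_Y=2j^2F(z),\qquad e_Y=2j^2G(z)-be\,t_Y, \tag{4.3}
$$
where the products with $j^2$ are zero on $\{j=0\}$. Also $p_Y=r_Y=e_Y=0$ a.e. on $\{t_Y=0\}$. For a.e. $X$ we may therefore regard $p,r,e$ as continuous functions of $\tau=t(X,Y)$.

Apply (4.2) with $f_1=x$, $f_2=\varphi(t,X)$ and $f_3=t$. Since $\{x,t\}=p\,t_Y$, we get $y_X=p$ in distributions. By continuity in $\tau$, this holds for each $\tau$.

Since $pe=r^2$, fact (M) shows that for each $\tau$
$$
y(\tau,\cdot)_\#(r\,dX)=R^\tau dx,\qquad \mu^\tau:=y(\tau,\cdot)_\#(e\,dX)=(R^\tau)^2dx+\mu_s^\tau, \tag{4.4}
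$$
for some function $R^\tau$, with singular part $\mu^\tau_s=y(\tau,\cdot)_\#(e1_{\{p=0\}}dX)$. Both families in (4.4) are weakly-$*$ continuous by dominated convergence, and they take the required initial values. The mass of $\mu^\tau$ is locally bounded in $\tau$, because $e_Y\in L^1(\Omega_L)$.

Changing variables from $\tau$ to $Y$ gives (4.1). It also gives $R^\tau=R(\tau,\cdot)$ for a.e. $\tau$, and
$$
\mu_s^\tau\,d\tau=z_\#\big(2\bar A^2B^21_{\{A=0\}}\,dXdY\big).
$$
So (3.5) gives property 3.

Finally, integrate
$$
\partial_Y(\varphi(z)q)=(\varphi_t-c\varphi_x)(z)\,q\,t_Y+\varphi(z)q_Y
$$
for $q=r$ and $q=e$. By (4.3), we obtain $R_t-(cR)_x=F$ and the first equation of (1.3), with $G$ locally integrable. The argument for $S$ and $\nu$ is symmetric. ∎

**Proposition 8.** Every global conservative wave with admissible forcing is given by (4.1) for some characteristic solution.

*Proof.* Fix $T$. Constants may depend on $T$ and on the wave. Steps 1 and 2 follow the strategy of [2].

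**Step 1: the energy coordinate.** Let $\eta(t,\cdot)$ be the generalized inverse of $x\mapsto x+\mu^t((-\infty,x))$. It is $1$-Lipschitz and pushes $d\zeta$ forward to $dx+\mu^t$. Define
$$
V(t,\zeta)=-c(t,\eta)+\int_{-\infty}^{\eta}G\,dx-\int_{-\infty}^\zeta b(t,\eta)(1-\eta_\zeta)\,d\zeta',
$$
where $c(t,\eta)$ means $c(\theta(t,\eta))$, and similarly for $b$. The field $V$ is continuous in $\zeta$, and $|V|\le C(1+\|G(t)\|_{L^1})$. We claim that
$$
\eta_t+V\eta_\zeta=-c(t,\eta). \tag{4.5}
$$

Let $\eta^\varepsilon$ be the inverse in $x$ of $N^\varepsilon=x+\int H_\varepsilon(x-x')\,d\mu^t(x')$. Then $|\eta^\varepsilon-\eta|\le\varepsilon$, and
$$
N^\varepsilon_x=1+\mu_\varepsilon,\qquad N^\varepsilon_t=(c\mu)_\varepsilon+\int_{-\infty}^x(G-b\mu)_\varepsilon .
$$
Uniform continuity of $\theta$ gives $(c\mu)_\varepsilon=(c+o(1))\mu_\varepsilon$ uniformly, and likewise for $b$. Therefore
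$$
\eta^\varepsilon_t=-(c+o(1))(1-\eta_\zeta^\varepsilon)-\eta^\varepsilon_\zeta\Big[\int_{-\infty}^{\eta^\varepsilon}G_\varepsilon\,dx-\int_{-\infty}^\zeta(b+o(1))(1-\eta^\varepsilon_\zeta)\,d\zeta'\Big].
$$
The measures $(1-\eta_\zeta^\varepsilon)d\zeta$ have distribution functions $\zeta-\eta^\varepsilon$, which converge uniformly. So the bracket converges pointwise to $V+c$, and it is dominated by $C(1+\|G(t)\|_{L^1})$. Since $\eta^\varepsilon_\zeta\to\eta_\zeta$ weakly-$*$, we obtain (4.5).

In particular, $\eta$ is Lipschitz in the variables $\big(\int_0^t(1+\|G\|_{L^1}),\,\zeta\big)$. Hence it is differentiable at a.e. $(t,\zeta)$.

**Step 2: the flow of $V$ is bi-Lipschitz.** We have
$$
V_\zeta=(G-c_x)(t,\eta)\,\eta_\zeta-b(1-\eta_\zeta).
$$
On $\{\eta_\zeta>0\}$, fact (M) gives $\eta_\zeta=(1+R^2)^{-1}$ a.e. Also $|G-c_x|\le C(1+R^2)(1+S^2+|\sigma|)$. So, for some constant $K$,
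$$
|V_\zeta|\le K\big(t^{-3/4}+S^2(t,\eta)1_{\{\eta_\zeta>0\}}\big). \tag{4.6}
$$

Put
$$
n^\varepsilon(t,x)=\int H_\varepsilon(x-x')\,d\nu^t(x')+\int_t^T\|\bar G\|_{L^1}\,d\tau .
$$
By (1.3),
$$
0\le n^\varepsilon\le C,\qquad(\partial_t-c\partial_x)n^\varepsilon\le-2c_-(S^2)_\varepsilon . \tag{4.7}
$$

By Carathéodory's theorem, $\dot\zeta=V(t,\zeta)$ has a solution from every initial point. For two solutions $\zeta_1\le\zeta_2$, set
$$
\varphi_\pm=\exp\Big(\pm\frac{Kn^\varepsilon}{2c_-}\Big),\qquad I_\pm(t)=\int_{\zeta_1}^{\zeta_2}\varphi_\pm(t,\eta)\,d\zeta .
$$
By (4.5),
$$
\dot I_\pm=\int_{\zeta_1}^{\zeta_2}\big[(\partial_t-c\partial_x)\varphi_\pm+\varphi_\pm V_\zeta\big]\,d\zeta .
$$
Then (4.7) gives
$$
\pm\dot I_\pm\le Kt^{-3/4}I_\pm+C\int_{\zeta_1}^{\zeta_2}\big(|V_\zeta|-Kt^{-3/4}-K(S^2)_\varepsilon(t,\eta)\big)_+\,d\zeta .
$$
The last integrand is dominated by the integrable function $|V_\zeta|$. By (4.6) and (M), it tends to zero a.e. Apply Gronwall's lemma and let $\varepsilon\to0$ to get
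$$
C^{-1}(\zeta_2-\zeta_1)(0)\le(\zeta_2-\zeta_1)(t)\le C(\zeta_2-\zeta_1)(0).
$$
The minimum and maximum of two solutions are again solutions. So solutions are unique, and the flow is increasing, onto and bi-Lipschitz. Uniqueness also makes the flow independent of $T$.

**Step 3: equations along characteristics.** Let $e_0(\xi)$ be the initial value of $e$ from Section 3. Let $\zeta(t,X)$ be the trajectory starting at $x_0(X)+\int_{-\infty}^Xe_0$, and put $y(t,X)=\eta(t,\zeta(t,X))$. Then $y$ is nondecreasing and Lipschitz in $X$, and $y(0,X)=x_0(X)$.

The flow preserves null sets. So (4.5) gives $y_t=-c(\theta(t,y))$ along almost every trajectory of the flow, and by continuity along all of them.

By (4.7), $\int_0^T(S^2)_\varepsilon(t,y)\,dt\le C$. Together with (2.4), this shows that $t\mapsto\theta(t,y(t,X))$ lies in $H^1(0,T)$ for each $X$. Its derivative $\tilde S(\cdot,X)$ is the weak $L^2$ limit of $S_\varepsilon(t,y)$.

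Define
$$
p=y_X,\qquad e=\zeta_X-y_X,\qquad r=R(t,y)p .
$$
Then $y(t,\cdot)_\#(e\,dX)=\mu^t$. By (M) and properties 2 and 3, almost everywhere
$$
e=R^2p\ \text{ and }\ \tilde S=S\ \text{ on }\{p>0\},\qquad r=\kappa e=0\ \text{ on }\{p=0\}. \tag{4.8}
$$
In particular $p,r,e$ are bounded.

Differentiating the integral equations for $y$ and $\zeta$ in $X$ gives $p_t=-c_xp$ and $e_t=Gp-be$. Between two characteristics $y_1\le y_2$ we have
$$
\frac d{dt}\int_{y_1}^{y_2}R_\varepsilon\,dx=\big[(cR)_\varepsilon-cR_\varepsilon\big]_{y_1}^{y_2}+\int_{y_1}^{y_2}F_\varepsilon\,dx .
$$
By (2.4), the limit $\varepsilon\to0$ gives $r_t=Fp$. We choose representatives of $p,r,e$ that are absolutely continuous in $t$ for a.e. $X$.

Put $\beta=\kappa\tilde S^2+\frac b2\tilde S+k\sigma$, which is integrable in $t$. By (4.8), the three equations become
$$
p_t=2\kappa(\tilde Sp-r),\qquad r_t=(2\kappa\tilde S-\tfrac b2)r-\kappa e-\beta p,\qquad e_t=(2\kappa\tilde S-b)e-2\beta r .
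$$
Now solve
$$
A_t=-\kappa B,\qquad B_t=-\beta A-\tfrac b2B \tag{4.9}
$$
with the initial values of Section 3. Then $2c^{1/2}(A^2,AB,B^2)$ solves the same linear system as $(p,r,e)$, with the same data. So (3.4) holds.

Symmetrically, we obtain forward characteristics $\bar y(t,Y)$ starting at $x_0(-Y)$, together with barred variables for which $\bar p=-\bar y_Y$.

**Step 4: passage to $(X,Y)$.** For $(X,Y)\in\Omega$, let $z=(t,x)$ be the unique point where $y(\cdot,X)$ meets $\bar y(\cdot,Y)$. Put $\Theta=\theta(z)$, and evaluate the other variables at time $t(X,Y)$. The two curves approach each other at speed at least $2c_-$, so $z$ is locally Lipschitz.

Almost every $X$ is a Lebesgue point of the map $X\mapsto p(\cdot,X)\in C[0,T]$. At such a point we may differentiate $y(t,X)=\bar y(t,Y)$ in $X$. This gives $2ct_X=p$ and $x_X=ct_X$. Likewise $2ct_Y=\bar p$ and $x_Y=-ct_Y$.

On each vertical line, $\Theta_Y=\tilde S\,t_Y$. To identify this derivative, note that
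$$
S_\varepsilon(t,y(t,X))=\int\rho_\varepsilon\big(y(t,X)-\bar y(t,Y)\big)\,\bar r(t,Y)\,dY .
$$
Multiply by $\psi\in C_c(0,\infty)$ and integrate first in $t$. The crossing is transversal, and $\bar r$ is bounded and continuous in $t$. In the limit $\varepsilon\to0$ we get
$$
\int\psi\,\tilde S\,dt=\int_{-X}^\infty\psi(t(X,Y))\,\frac{\bar r}{2c}\,dY .
$$
Since $\bar r=0$ where $t_Y=0$, this gives $\tilde S\,t_Y=\bar r/(2c)$ a.e. With the symmetric statement, we have proved (3.1) and (3.2), and $\Theta$ is locally Lipschitz.

In particular, $\tilde S\bar A=\bar B$ where $\bar A\ne0$. Multiplying (4.9) by $t_Y$ gives the first line of (3.3), except that the term $\kappa\bar B^2A$ carries a factor $1_{\{\bar A\ne0\}}$. The second line follows in the same way. The identity (3.5) uses only the equations for $A$ and $\bar A$, which are now established. It shows that these factors can be dropped.

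Finally, (4.1) follows from $y(t,\cdot)_\#(e\,dX)=\mu^t$ and its mirror image. ∎

## 5. The contraction estimate

Let $E_0$ be an upper bound for the initial energy. Put $L=2c_++4E_0$ and $T_*=L/(2c_-)\ge1$.

**Proposition 9.** Consider two characteristic solutions with the same initial state and with admissible forcings $\sigma_1,\sigma_2$ satisfying $[\sigma_i]_{T_*}\le M$. Let $\Sigma_1,\Sigma_2$ be the stresses induced by the corresponding waves. There are $T_0>0$ and $C$, depending only on $E_0$ and $M$, such that
$$
\|\Sigma_1-\Sigma_2\|_{Q_T}\le C\sqrt T\,\|\sigma_1-\sigma_2\|_{Q_T}\qquad\text{for }0<T\le T_0. \tag{5.1}
$$
If $\sigma_1=\sigma_2$ on $Q_T$, the two waves coincide on $[0,T]$.

*Proof.* Write $\delta f=f_1-f_2$ and $U=(\Theta,A,B,\bar A,\bar B)$. Let
$$
\mathcal D=\{(X,Y)\in\Omega:\ \min(t_1,t_2)\le T\},
$$
with sections $\mathcal D_X$ for fixed $X$ and $\mathcal D^Y$ for fixed $Y$. With each of its points, $\mathcal D$ contains the triangle having that point as apex.

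By (3.8), the quantities $t_1$, $t_2$ and $\ell$ are comparable, and they are $O(T)$ on $\mathcal D$. Choose $T_0\le1$ so small that $t_i\le1$ and $|\delta z|\le1$ on $\mathcal D$. We have $\mathcal D\subset\Omega_L$, so (3.9) applies. On $\{\ell=0\}$ all the $A_i$ and $\bar A_i$ vanish a.e., and we omit this set from integrals with negative powers of $\ell$.

Define
$$
d(X)=\sup_{\mathcal D_X}(|\delta A|+|\delta B|),\qquad\bar d(Y)=\sup_{\mathcal D^Y}(|\delta\bar A|+|\delta\bar B|),\qquad D=\|d\|_{L^2}+\|\bar d\|_{L^2}.
$$
The right sides of (3.3) lie in $L^2(\Omega_L)$, so $D<\infty$.

**Step 1: differences are small near the initial line.** Since $\Gamma(\Theta)_Y=\bar A\bar B$, we have $|\delta\Theta|\le C\int_{-X}^{L-X}\bar d$. Hence
$$
\|\delta\Theta\|_{L^\infty(\mathcal D)}+\|\delta U\|_{\mathcal D}\le CD .
$$
Put
$$
\alpha(X)=\|\delta U\|_{L^2(\mathcal D_X)},\qquad\bar\alpha(Y)=\|\delta U\|_{L^2(\mathcal D^Y)},\qquad\alpha^*(X)=\alpha(X)+\int_{-X}^{L-X}\bar\alpha .
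$$
All three functions have $L^2$ norm at most $CD$.

We have $\int_{-X}^Y\bar A_i^2\,dY'\le C\ell$ and $|\delta A_Y|\le C(|\bar A_1|+|\bar A_2|)|\delta U|$. Cauchy–Schwarz and symmetry give
$$
|\delta A|\le C\ell^{1/2}\alpha(X),\qquad|\delta\bar A|\le C\ell^{1/2}\bar\alpha(Y). \tag{5.2}
$$
Insert this into (3.2), using that $\ell$ is nondecreasing in $Y$:
$$
\begin{aligned}
|\delta\Theta|&\le C\int_{-X}^Y\big(|\bar A_1||\delta\bar B|+|\delta\bar A|\big)\,dY'\le C\ell^{1/2}\alpha^*(X),\\
|\delta z|&\le C\int_{-X}^Y\big((|\bar A_1|+|\bar A_2|)|\delta\bar A|+\bar A_1^2|\delta\Theta|\big)\,dY'\le C\ell D .
\end{aligned}\tag{5.3}
$$
Moreover, $\int_{\mathcal D_X}\ell^{-1/2}\bar A_i^2\,dY\le C\int_0^1t^{-1/2}dt$, and symmetrically for $A_i$. Since $|\delta j|\le|\delta A||\bar A_1|+|A_2||\delta\bar A|$, we conclude that
$$
\|\ell^{-3/4}\delta j\|_{\mathcal D}+\|\ell^{-3/4}j_1\,\delta\Theta\|_{\mathcal D}\le CD. \tag{5.4}
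$$

**Step 2: compositions with Sobolev functions.** We use the standard pointwise inequality for Sobolev functions [10]. If $f$ is continuous on $\overline{Q_1}$ and $\nabla f\in L^2(Q_1)$, there is a function $\mathcal N$ with $\|\mathcal N\|_{Q_1}\le C\|\nabla f\|_{Q_1}$ such that
$$
|f(z)-f(z')|\le|z-z'|\big(\mathcal N(z)+\mathcal N(z')\big)\qquad\text{for }|z-z'|\le1 .
$$
One may take for $\mathcal N$ a multiple of the local maximal function of $|\nabla f|$, after reflection in $t$.

Let $j_*=\min(|j_1|,|j_2|)$. The push-forward formula in Lemma 4 gives $\|j_*\mathcal N(z_i)\|_{\mathcal D}\le\|\mathcal N\|_{Q_1}$ for both values of $i$. So, by (5.3),
$$
\|j_*\ell^{-1}(f(z_1)-f(z_2))\|_{\mathcal D}\le CD\|\nabla f\|_{Q_1}. \tag{5.5}
$$
We combine this with the elementary inequality
$$
|f_1j_1-f_2j_2|\le j_*|f_1-f_2|+|\delta j|\max(|f_1|,|f_2|). \tag{5.6}
$$
There are three consequences.

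First, for bounded continuous $\phi$ with $\nabla\phi\in L^2(Q_1)$, the estimates (5.4)–(5.6) give
$$
\|\phi(z_1)j_1-\phi(z_2)j_2\|_{\mathcal D}\le CD\big(\|\phi\|_\infty+\|\nabla\phi\|_{Q_1}\big). \tag{5.7}
$$

Second,
$$
\|\sigma_1(z_1)j_1-\sigma_2(z_2)j_2\|_{\mathcal D}\le C\big(D+\|\delta\sigma\|_{Q_T}\big). \tag{5.8}
$$
To prove this, note that the last term of (5.6) is controlled by (2.7) and (5.4). For the other term, consider the set $\{t_1\le T\}$ and put $v=t\sigma_2$. Then
$$
\sigma_1(z_1)-\sigma_2(z_2)=(\delta\sigma)(z_1)+\frac{v(z_1)-v(z_2)}{t_1}+\sigma_2(z_2)\,\frac{t_2-t_1}{t_1}.
$$
After multiplication by $j_*$, the three terms are bounded in $L^2$ by Lemma 4, by (5.5), and by (5.3) with (3.9), respectively. On $\{t_2\le T\}$, exchange the indices.

Third,
$$
\|t^{-3/4}\delta\theta\|_{Q_T}\le CD. \tag{5.9}
$$
Indeed, $(\delta\theta)(z_1)=\delta\Theta+\theta_2(z_2)-\theta_2(z_1)$. The last difference is bounded, by Hölder continuity. Since $|j_1|\le j_*+|\delta j|$, we get
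$$
|j_1\,(\delta\theta)(z_1)|\le|j_1\delta\Theta|+j_*|\theta_2(z_2)-\theta_2(z_1)|+C|\delta j| .
$$
Multiply by $\ell^{-3/4}$, apply (5.4) and (5.5), and change variables by $z_1$.

**Step 3: the wave estimate.** Apart from the forcing terms, the equations for $U$ have Lipschitz right sides on the range allowed by (3.9). Therefore
$$
|\delta\Theta|+|\delta A|+|\delta B|\le C\int_{-X}^Y|\delta U|\,dY'+C\psi(X), \tag{5.10}
$$
where
$$
\psi(X)=\int_{\mathcal D_X}\Big(|\bar A_1|\,|\delta(\sigma(z)j)|+|\sigma_2(z_2)j_2|\big(|\delta\bar A|+|\bar A_2||\delta\Theta|\big)\Big)dY .
$$
We have $\|\bar A_i\|_{L^2(\mathcal D_X)}\le C\sqrt T$. By (5.2), also $\|\delta\bar A\|_{L^2(\mathcal D_X)}\le C\sqrt T\,D$. So (3.9) and (5.8) give
$$
\|\psi\|_{L^2}\le C\sqrt T\big(D+\|\delta\sigma\|_{Q_T}\big).
$$
The barred variables satisfy the symmetric inequality, with a function $\bar\psi(Y)$ obeying the same bound.

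Let $I(s)$ be the $L^2$ norm of $1_{\mathcal D}\,\delta U$ on the line $X+Y=s$. By Minkowski's inequality,
$$
I(s)\le C\int_0^sI+C\big(\|\psi\|_{L^2}+\|\bar\psi\|_{L^2}\big),\qquad 0\le s\le L .
$$
Gronwall's lemma bounds $\|\delta U\|_{\mathcal D}$ by $C(\|\psi\|_{L^2}+\|\bar\psi\|_{L^2})$. Then (5.10) gives $D\le C\sqrt T(D+\|\delta\sigma\|_{Q_T})$. After decreasing $T_0$, we obtain
$$
D\le C\sqrt T\,\|\delta\sigma\|_{Q_T}. \tag{5.11}
$$
If $\delta\sigma=0$ on $Q_T$, the two characteristic solutions therefore agree on $\mathcal D$. By (4.1) and weak continuity, the waves agree on $[0,T]$.

**Step 4: the stress estimate.** By Lemma 2, there is $\phi\in\mathcal W_T$ with
$$
a(\theta_1)\phi_t+\phi_{xx}=-\delta\Sigma,\qquad\phi(T)=0,\qquad P:=\|\phi\|_{\mathcal W_T}\le C\|\delta\Sigma\|_{Q_T}.
$$
Extend $\phi$ by zero for $t>T$. Then
$$
\|\phi\|_\infty+\|\nabla\phi\|_{Q_1}+\int_0^T\|\phi_x\|_\infty\,dt\le CP,\qquad\|\phi\|_{Q_T}\le TP .
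$$

Let $\Psi'=kc^2$, $\Xi'=kb$ and $f=k'+2k\kappa$. Subtract the two equations (2.5) and test with $\phi$, which is allowed by density. The initial terms cancel, and we find
$$
\begin{aligned}
\|\delta\Sigma\|_{Q_T}^2={}&\iint\Big[\big(\Sigma_2\,\delta a+\delta\Xi(\theta)\big)\phi_t+\delta\Psi(\theta)\,\phi_{xx}-\delta(k^2\sigma)\,\phi\Big]\\
&+\iint\phi\,\delta(fRS)-\delta\int_0^T\!\!\int\phi\,k\kappa\,d(\mu^t+\nu^t)\,dt .
\end{aligned}\tag{5.12}
$$

By Lemma 3 and (2.7), $|\Sigma_2|+|\sigma_2|\le Ct^{-3/4}$. So (5.9) bounds the first line of (5.12) by $CP(D+T\|\delta\sigma\|_{Q_T})$.

For the $RS$ term, Proposition 7 gives, for each of the two waves,
$$
\iint\phi fRS\,dxdt=2\iint_{\mathcal D}\big(\phi(z)j\big)\big(f(\Theta)B\bar B\big)\,dXdY .
$$
In $L^2(\mathcal D)$, the first factor has norm at most $CP$, and its difference has norm at most $CPD$ by (5.7). The second factor has norm at most $C$, and its difference has norm at most $CD$. So this term contributes at most $CPD$.

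For the $\mu$ term, put $q_i=(k\kappa)(\Theta_i)\,e_i$. With $y_i$ as in the proof of Proposition 7, set
$$
\Phi_i(X,Y)=\int_{t_i(X,Y)}^\infty\phi(\tau,y_i(\tau,X))\,d\tau .
$$
Then $(\Phi_i)_Y=-\phi(z_i)(t_i)_Y$, and both $\Phi_i$ vanish at the upper end of $\mathcal D_X$. By (4.1) and an integration by parts in $Y$,
$$
\delta\int_0^T\!\!\int\phi\,k\kappa\,d\mu^tdt=\iint_{\mathcal D}\phi(z_1)(t_1)_Y\,\delta q+\int(\delta\Phi\;q_2)(X,-X)\,dX+\iint_{\mathcal D}\delta\Phi\,(q_2)_Y .
$$
Since $|\delta q|\le C(|B_1|+|B_2|)|\delta U|$, the first integral is at most $CPD$. By (3.9), both $q_2(X,-X)$ and $(q_2)_Y$ have $L^1$ norm at most $C$.

It remains to bound $\delta\Phi$. Given $\tau\le T$, choose $Y$ with $t_1(X,Y)=\tau$. This point lies in $\mathcal D$, so by (5.3)
$$
|y_1(\tau,X)-y_2(\tau,X)|\le|\delta x|+c_+|\delta t|\le CD .
$$
Hence, on $\mathcal D$,
$$
|\delta\Phi|\le\|\phi\|_\infty|\delta t|+CD\int_0^T\|\phi_x\|_\infty\,dt\le CPD .
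$$
So the $\mu$ term is at most $CPD$. The $\nu$ term is symmetric.

Now (5.12) gives $\|\delta\Sigma\|_{Q_T}\le C(D+T\|\delta\sigma\|_{Q_T})$. Together with (5.11), this proves (5.1). ∎

## 6. Proof of the theorem

### Parts (b) and (c)

These statements hold for every conservative solution. Since $u_x=a\sigma-k\theta_t$,
$$
\tfrac12\|u(t)\|^2_{L^2}+\iint_{Q_t}a\sigma^2=\tfrac12\|u_0\|_{L^2}^2+\iint_{Q_t}k\sigma\theta_t .
$$
Add one quarter of (2.1) and note that $a\sigma^2=gJ^2$. This proves (b).

In particular $\|\sigma\|_{Q_T}^2\le CE(0)$. Part (c) now follows from Lemmas 1 and 3 with $\Sigma=\sigma$, from the identities $J=a\sigma$ and $u_x=J-k\theta_t$, and from the interpolation used for (2.7).

### Existence

Fix $E_0\ge E(0)$. By Lemma 3 there is $M=M(E_0)$ such that $[\Sigma]_T\le M$ whenever $T\le1$ and $\sqrt T\|\sigma\|_{Q_T}\le1$. Take $T\le\min(1,M^{-2})$, and let
$$
\mathcal K=\{\sigma\in L^2(Q_T):[\sigma]_T\le M\}.
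$$
This set is closed in $L^2(Q_T)$, by weak lower semicontinuity.

Given $\sigma\in\mathcal K$, extend $t\sigma$ to $[T,2T]$ by even reflection about $T$, and by zero for $t>2T$. The extended forcing is admissible and satisfies $[\sigma]_{T_*}\le2M$. Lemma 6 and Proposition 7 produce a conservative wave with this forcing. Its induced stress $\Sigma$ belongs to $\mathcal K$.

By Proposition 9, the map $\sigma\mapsto\Sigma$ is a well-defined contraction of $\mathcal K$ for some $T=T(E_0)>0$. Its fixed point gives a conservative solution on $[0,T]$.

By (b), the state at time $T$ has energy at most $E_0$. So we can repeat the construction with the same time step. Weak continuity and Lemma 1 show that the pieces join to a global conservative solution.

### Uniqueness

A conservative solution on a finite interval can be extended globally by the existence result. So it suffices to compare two global solutions with the same initial state.

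By (c) and Proposition 8, both arise from characteristic solutions to which Proposition 9 applies. Here $\Sigma_i=\sigma_i$, so (5.1) forces $\sigma_1=\sigma_2$ on $Q_T$ for small $T$. The waves then coincide on $[0,T]$, and so do the velocities.

The set of times up to which the two solutions agree is closed, by weak continuity. The argument can be restarted from the common state at any such time. Hence the solutions agree for all time, which proves (a).

### Continuous dependence

We first show that the initial values of Section 3 converge. The densities $(R_0^n)^2+(S_0^n)^2$ converge in $L^1$, so $x_0^n\to x_0$ uniformly. For $f\in C_c(\mathbb R)$ and $\varepsilon>0$,
$$
\big|\{\xi:|R_0^n-f|(x_0^n(\xi))>\varepsilon\}\big|=\int_{\{|R_0^n-f|>\varepsilon\}}\big(1+(R_0^n)^2+(S_0^n)^2\big)\,dx .
$$
By uniform integrability, the right side is small if $f$ is close to $R_0$ in $L^2$ and $n$ is large. The same holds for the limit data. Also $f\circ x_0^n\to f\circ x_0$ uniformly. Thus $R^n_0\circ x_0^n\to R_0\circ x_0$ in measure, and likewise for $S_0$.

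For regular states, $x_0'=(1+R_0^2+S_0^2)^{-1}\circ x_0$. So the initial values of $A,B,\bar A,\bar B$ converge a.e. along a subsequence.

By (c) and Arzelà–Ascoli, a further subsequence of $\sigma^n$ converges locally uniformly in $\{t>0\}$, and weakly in each $L^2(Q_T)$, to an admissible forcing $\sigma$. Proposition 8 and Lemma 5 give a limiting characteristic solution. Proposition 7 then gives a conservative wave $(\theta,\mu,\nu)$ with forcing $\sigma$.

The uniform Hölder bound and the identity $\theta^n(z^n)=\Theta^n$ imply $\theta^n\to\theta$ locally uniformly. The functions $u^n,R^n,S^n$ are bounded in $L^\infty_tL^2_x$, and their time derivatives are bounded in $L^2_tH^{-1}_x$. So, along a subsequence, they converge weakly in $L^2$ at every time. Also $u^n$ is bounded in $L^2_tH^1_x$.

We may therefore pass to the limit in $\sigma^n=g(\theta^n)u^n_x+h(\theta^n)\theta_t^n$ and in $u^n_t=\sigma^n_x$. The limit is the unique conservative solution with the limiting data.

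Now fix $\tau$. For a.e. $X$, choose $Y_n$ with $t^n(X,Y_n)=\tau$. This sequence is bounded by (3.8), and each of its limit points $Y$ satisfies $t(X,Y)=\tau$. By Lemma 5, $(y^n,e^n)(\tau,X)\to(y,e)(\tau,X)$. By (4.4), $\mu^{n,\tau}\to\mu^\tau$ weakly-$*$. The same holds for $\nu$.

Using Proposition 7, we can write the energy identity as
$$
\tfrac12\|u(\tau)\|_{L^2}^2+\tfrac14\mu^\tau(\mathbb R)+\tfrac14\nu^\tau(\mathbb R)+\iint_{Q_\tau}a\sigma^2+\tfrac12\iint_{\{t<\tau\}}bW^2\,dXdY=E(0).
$$
Each of the five terms is lower semicontinuous along our sequence, the last two by Fatou's lemma. Their sum converges, because $E^n(0)\to E(0)$. Hence each term converges.

This gives the strong convergence of $u^n(\tau)$ and of $\sigma^n$. It also gives convergence of the total masses, and therefore convergence of the measures against bounded continuous functions.

If the limit state at time $\tau$ is regular, then
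$$
\limsup_n\|R^n(\tau)\|_{L^2}^2\le\mu^\tau(\mathbb R)=\|R(\tau)\|_{L^2}^2,
$$
and likewise for $S$. So $R^n(\tau)$ and $S^n(\tau)$ converge strongly, and hence so do $\theta_t^n(\tau)$ and $\theta^n_x(\tau)$.

The argument applies to every subsequence, and the limit is always the same. So the whole sequence converges. This proves (d). ∎
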